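# The trisection distances between 4-manifolds are metrics and count Dehn surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Islambouli defined two distances $D$ and $D^P$ between closed smooth 4-manifolds of equal Euler characteristic, as limits of distances between trisections. He proved that the limits exist, and he expected the triangle inequality to fail. We identify both limits exactly by a cut-and-paste formula that does not mention trisections. We prove that both are metrics and that they extend to metrics on the set of all closed oriented smooth 4-manifolds. We then classify the pairs at distance one, prove the sharp inequality $D^P\le 2D$, compute both distances for infinite families of complex surfaces, and show that every finite metric space with even integer distances embeds isometrically.

## 1. Introduction

Manifolds are smooth, compact and oriented. Closed 4-manifolds are connected, and $\cong$ denotes orientation-preserving diffeomorphism. Let $\mathcal M$ be the set of diffeomorphism classes of closed 4-manifolds, and let $\mathcal M_\chi$ be the subset with Euler characteristic $\chi$.

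### Previous results

A trisection $M=X_1\cup X_2\cup X_3$ has sectors $X_i\cong\natural^{k_i}S^1\times B^3$. They meet pairwise in genus $g$ handlebodies $H_{ij}$ with common boundary $\Sigma$ [GK, MSZ]. It is a $(g,k)$-trisection if all $k_i=k$.

Let $T,T'$ be $(g,k)$-trisections of $M,M'$ with $g\geq 2$. Identify the Heegaard splittings $H_{12}\cup H_{13}$ and $H'_{12}\cup H'_{13}$, preserving orientations and labels. The *dual curve graph* of $\Sigma$ has pants decompositions as vertices, and an edge replaces one curve by another. In the *pants graph* the old and new curves must intersect minimally.

Islambouli [I] defines $D(T,T')$ as the least length, over all identifications, of a path in the dual curve graph from a decomposition bounding disks in $H_{23}$ to one bounding disks in $H'_{23}$. The pants graph gives $D^P(T,T')$. With the numbering of the arXiv version, his results include the following.

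* **Main theorem** [I, Theorem 2.5]. As $T$ and $T'$ are stabilized, these numbers converge to limits $D(M,M')\le D^P(M,M')$ that depend only on $M$ and $M'$. They are defined exactly when $\chi(M)=\chi(M')$.
* $D(M,M')\ge\frac12|\sigma(M)-\sigma(M')|$ [I, Proposition 3.3].
* Pants distance one corresponds to changing one framing by one in some Kirby diagram. Changing one framing arbitrarily gives $D\le1$ [I, §4].

He writes at the end of §2 that the triangle inequality "is likely false", and he asks which manifolds are adjacent to $S^4$ [I, Question 5.6].

The model for [I] is work of Johnson [J], who also identified the corresponding limit for 3-manifolds with a Dehn surgery number. Later work using complexes of curves, such as [KT, IK, A+], describes or measures a single 4-manifold or knotted surface. I know of no improvement of the results above on $D$ and $D^P$.

### New results

A *$k$-handlebody* is a 4-manifold, possibly disconnected, built from handles of index at most $k$.

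**Definition.** A *block of size $n\geq1$* is a connected 4-manifold $R=X\cup_JY$ obtained by gluing two 1-handlebodies along a union $J$ of $n$ disjoint solid tori in their boundaries. Put $E_X=\overline{\partial X\setminus J}$ and $E_Y=\overline{\partial Y\setminus J}$, so that $\partial R=E_X\cup E_Y$.

A *switch of size $n$* from $M$ to $M'$ is a pair of decompositions
$$M=V\cup (X\cup_JY),\qquad M'=V\cup(X'\cup_{J'}Y')$$
with the same $V$ and with blocks of size $n$, such that $E_X=E_{X'}$ and $E_Y=E_{Y'}$ in $\partial V$. A switch of size $0$ is a diffeomorphism.

Thus $J$ and $J'$ fill the same $n$ tori, and a switch performs one Dehn surgery simultaneously on $\partial X$ and $\partial Y$. It is *integral* if on each torus the two meridians have intersection number $0$ or $\pm1$. It is *level* if
$$\chi(X')-\chi(X)=\lfloor\chi(M')/2\rfloor-\lfloor\chi(M)/2\rfloor. \tag{1}$$
Since $\chi(M)=\chi(V)+\chi(X)+\chi(Y)$, condition (1) says that the change in $\chi$ is shared as equally as possible between $X$ and $Y$. Size $0$ switches count as integral and level.

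Let $s(M,M')$ be the least size of a level switch, and let $s^P(M,M')$ be the least size of an integral level switch.

**Theorem A.**

1. *For any $(g,k)$-trisections $T,T'$ of $M,M'$ with $g\ge2$,*
$$D(T,T')\ge s(M,M'),\qquad D^P(T,T')\ge s^P(M,M').$$
*Equality holds after sufficiently many stabilizations. Hence $D=s$ and $D^P=s^P$ on each $\mathcal M_\chi$.*
2. *The functions $s$ and $s^P$ are finite metrics on all of $\mathcal M$. In particular, $D$ and $D^P$ satisfy the triangle inequality.*

The proof does not use Islambouli's convergence theorem. We write $D=s$ and $D^P=s^P$ on all of $\mathcal M$.

Consider the following moves and their inverses.

* (i) Connected sum with $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$.
* (ii) Surgery on a circle. Its inverse is surgery on a sphere of square $0$.
* (iii) A Gluck twist on a sphere of square $0$.
* (iv) Replacing the neighborhood of a sphere of square $\pm2$ by the disk bundle over $S^2$ of Euler number $\mp2$.
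* (v) Replacing $N\#\mathbb{CP}^2$ by $N\#\overline{\mathbb{CP}}{}^2$.

The gluing in (iv) is unique, since orientation-preserving diffeomorphisms of $\mathbb{RP}^3$ are isotopic to the identity [B].

**Theorem B.** *Let $M\not\cong M'$. Then $D^P(M,M')=1$ if and only if they differ by one of the moves (i)–(iv), and $D(M,M')=1$ if and only if they differ by one of (i)–(v).*

Corollary 4.2 answers Islambouli's question about $S^4$.

Let $\kappa(M,M')$ be the least $n$ such that $M=V\cup A$ and $M'=V\cup A'$, where $A$ and $A'$ are connected 2-handlebodies with at most $n$ 2-handles each.

**Theorem C.** *On each $\mathcal M_\chi$ we have $\kappa\le D\le D^P\le2\kappa$. In particular $D^P\le 2D$. The constants are optimal.*

For example, any torus surgery moves a manifold by at most $2$, since $T^2\times D^2$ has one 2-handle.

For a numerical invariant $f$, write $\Delta f=f(M')-f(M)$. Put $S_{p,q}=p\,\mathbb{CP}^2\#\,q\,\overline{\mathbb{CP}}{}^2$. Recall that $M$ is *almost completely decomposable* if $M\#\mathbb{CP}^2$ is some $S_{p,q}$.

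**Theorem D.**

1. *For all $M,M'$ and every field $F$,*
$$D\ge|\Delta b_1(F)|+\tfrac12|\Delta b_2(F)|,\qquad D\ge|\Delta b_1|+\max(|\Delta b^+|,|\Delta b^-|).$$
*On $\mathcal M_\chi$ these read $D\ge2|\Delta b_1(F)|$ and $D\ge 2|\Delta b_1|+\frac12|\Delta\sigma|$.*
2. *$D(S_{p,q},S_{p',q'})=\max(|p-p'|,|q-q'|)$. The same holds for $D^P$ if $p+q\ge3$.*
3. *Let $M,M'$ be simply connected, with $b^+(M')\ge2$ and with $M'$ having a nonzero Seiberg–Witten invariant. Suppose $0<b^+(M)\le b^+(M')$, and in the case of equality suppose that $M$ has a $\mathbb{CP}^2$ summand. Then $D(M,M')\ge\Delta b^++2$. If moreover $\chi(M)=\chi(M')$ and both manifolds are almost completely decomposable, then*
$$D(M,M')=D^P(M,M')=\tfrac12|\Delta\sigma|+2.$$

The elliptic surfaces $E(n)$ are almost completely decomposable [Mo], and they have nonzero Seiberg–Witten invariants for $n\ge2$ [W]. So for $1\le m<n$, both distances from $E(n)$ to $E(m)\#12(n-m)\overline{\mathbb{CP}}{}^2$ equal $2(n-m)+2$. The homeomorphic manifolds $K3\#\overline{\mathbb{CP}}{}^2$ and $S_{3,20}$ are at distance exactly $2$.

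**Theorem E.** *For every $\chi$, every finite metric space whose distances are even integers embeds in $\mathcal M_\chi$, isometrically for both $D$ and $D^P$.*

## 2. Results used

**(LP)** Every diffeomorphism between the boundaries of two connected 1-handlebodies extends over them [LP]. In particular, a trisected manifold is determined by its three handlebodies $H_{ij}$.

**(GK)** Every closed 4-manifold has a trisection. Any two trisections of it become isotopic, with labels preserved, after stabilizations [GK; MSZ, §3]. Here a stabilization is the connected sum with one of the three genus one trisections of $S^4$. It raises $g$ and one $k_i$ by one. The stabilization of $(g,k)$-trisections used in [I] consists of one of each type.

**(DS)** Suppose a nontrivial Dehn surgery on a knot in $\#^kS^1\times S^2$ yields $\#^{k'}S^1\times S^2$ with $k'\ge k$. Then the knot is an unknot in a ball, and the slope is $0$ or $1/m$ for an integer $m\neq0$. This is [MSZ, Theorem 5.1], which rests on work of Gabai, Scharlemann and Gordon–Luecke.

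**(SW)** A connected sum of two manifolds with $b^+>0$ has vanishing Seiberg–Witten invariants [W]. If $b^+(N)\ge2$, $N$ has a nonzero invariant, and $b_1(Z)=b^+(Z)=0$, then $N\#Z$ has a nonzero invariant [KMT].

We also need an elementary observation. Thicken $J$ to $J\times I$ in a block. Each component of $J\times I$ is attached to $X\sqcup Y$ as a 1-handle followed by a 2-handle. Hence:

$$\text{a block of size } n \text{ is a connected 2-handlebody with } n \text{ 2-handles.}\tag{2}$$

Its boundary is therefore connected, and so is the manifold $V$ in any switch.

## 3. Proof of Theorem A

A *pair* consists of trisections $M=X_1\cup X_2\cup X_3$ and $M'=X_1\cup X_2'\cup X_3'$ with the same $X_1$, $H_{12}$ and $H_{13}$. The $k_i$ need not be equal. By (LP), each identification in the definition of $D(T,T')$ gives a pair.

Write $C=H_{23}$ and $C'=H'_{23}$. Both are bounded by $\Sigma$, and we always compare them rel $\Sigma$. The pair is *level* if (1) holds with $X_2,X_2'$ in place of $X,X'$.

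We use twice the fact that Dehn surgeries compose. Suppose $C'$ comes from $C$ by surgery on $n$ knots, and $C''$ comes from $C'$ by surgery on $m$ knots. Isotope the second link off the solid tori glued in by the first surgery. Then $C''$ comes from $C$ by surgery on $n+m$ knots. This surgery is integral if both given ones are.

**Lemma 3.1.** *If in a pair $C'$ is obtained from $C$ by Dehn surgery on an $n$-component link $L$, then there is a switch of size $n$ from $M$ to $M'$. It is integral if the surgery is, and level if the pair is.*

*Proof.* For $n=0$ use (LP). Otherwise let $E$ be the exterior of $L$ in $C$, and write $C=E\cup J$ and $C'=E\cup J'$. Thickening $C$ and $C'$ gives
$$M=X_1\cup(C\times I)\cup X_2\cup X_3,\qquad M'=X_1\cup(C'\times I)\cup X_2'\cup X_3'.$$
Take $V=X_1\cup(E\times I)$. Its complement in $M$ is $X_2\cup(J\times I)\cup X_3$. Cut along $J\times\{\frac12\}$, this is a block with $X\cong X_2$ and $Y\cong X_3$. The same holds in $M'$, and the two splittings of $\partial V$ agree. ∎

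Call a pair *$n$-standard* if there are disjoint one-holed tori $P_1,\dots,P_n\subset\Sigma$ and cut systems $(\gamma_i)$ for $C$ and $(\gamma'_i)$ for $C'$ such that:

* $\gamma_i,\gamma_i'\subset P_i$ for $i\le n$;
* for $i>n$, $\gamma_i=\gamma_i'$ and this curve misses every $P_j$.

Call it *integral* if also $|\gamma_i\cap\gamma_i'|\le1$ for $i\le n$.

In an $n$-standard pair, $C'$ comes from $C$ by surgery on the cores of the $n$ solid tori cut off by the curves $\partial P_i$. Stabilizing both trisections in the same way, away from the $P_i$, preserves being $n$-standard, integral and level.

The next lemma is the main step.

**Lemma 3.2.** *A switch of size $n\ge1$ from $M$ to $M'$ gives an $n$-standard pair in which $\gamma_i$ and $\gamma'_i$, for $i\le n$, are the meridians of $J$ and $J'$. The pair is integral if the switch is, and level if the switch is.*

*Proof.* Start with the decomposition $X_1=V$, $X_2=X$, $X_3=Y$ of $M$. Its pairwise intersections are $H_{12}=E_X$, $H_{13}=E_Y$ and $H_{23}=J$, with common boundary $\Sigma=\partial J$. We modify it until it is a trisection.

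Every modification takes place in $V$ together with a thin outer collar. There the decompositions of $M$ and $M'$ agree, so we can make the same modification in both.

We use *tubing*, which is the stabilization move of [GK] performed along an arbitrary arc. Let $\{j,k\}=\{2,3\}$ and let $a$ be a properly embedded arc in $H_{1j}$. Add a thin regular neighborhood of $a$ to $X_k$, and remove it from $X_1$ and $X_j$. The effects are as follows.

* $X_k$ gains a 1-handle.
* $X_1$ and $X_j$ lose only a collar on part of their boundaries, so their diffeomorphism types do not change.
* Within $\partial X_1$, a neighborhood of $a$ passes from $H_{1j}$ to $H_{1k}$.
* $H_{23}$ gains a 1-handle.

*Step 1: remove the 3-handles of $X_1$.* Give $V$ a handle decomposition with one 0-handle and no 4-handles. The cocores of its 3-handles are properly embedded arcs. Since $\partial V$ is connected, we may isotope their endpoints into the interior of $H_{12}$. Transfer neighborhoods of these arcs from $X_1$ to $X_2$. Then $X_2$ gains 1-handles, $X_3$ and $H_{23}$ are unchanged, and $X_1$ becomes a connected 2-handlebody.

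*Step 2: remove the 2-handles of $X_1$.* Let $K\subset\partial X_1$ be the link of belt circles of the 2-handles. Isotope $K$ to be transverse to $\Sigma$, with no component contained in $H_{13}$. Tube along the arcs of $K\cap H_{13}$. Now $K$ lies in the interior of $H_{12}$.

Transfer thin neighborhoods of the cocore disks from $X_1$ to $X_3$. Each is a 4-ball that misses the old $X_3$ and meets $X_2$ in a solid torus. So $X_3$ gains 0-handles, $H_{23}$ gains solid torus components, and $X_1$ becomes a connected 1-handlebody.

*Step 3: make the $H_{ij}$ handlebodies.* A connected 3-manifold with nonempty boundary becomes a handlebody when suitable arcs are drilled out. One can take the cocores of the 2-handles in a decomposition without 3-handles.

Since $\partial X_1$ is connected and $\Sigma\neq\emptyset$, each component of $H_{12}$ has boundary. Tube along arcs in $H_{12}$ to make it a disjoint union of handlebodies. Its complement $H_{13}$ in $\partial X_1$ is then connected. Tube along arcs in $H_{13}$ to make it a handlebody. This only adds 1-handles to $H_{12}$.

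Now $\Sigma=\partial H_{13}$ is connected. Both $H_{12}$ and $H_{23}$ are built from 0- and 1-handles and have boundary $\Sigma$, so they are handlebodies. The 1-handlebodies $X_2$ and $X_3$ therefore have connected boundaries, so they are connected. We have obtained a pair of trisections. The same handles were added to $X$ and $X'$, so the pair is level if the switch is.

*Step 4: find the cut systems.* The handlebodies $C$ and $C'$ are obtained from $J$ and $J'$ by adding the same 0- and 1-handles. On the $i$-th torus of $\partial J=\partial J'$, enclose all feet of 1-handles in one disk, and let $P_i$ be the complement of that disk. Push these $n$ disks slightly into $J$ and $J'$.

Cutting along the pushed disks splits off $n$ solid tori from each of $C$ and $C'$, and leaves the same handlebody in both. Take meridians of the solid tori, drawn in the $P_i$ with minimal intersection, together with a cut system for the common handlebody that misses the disks. ∎

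**Proof of Theorem A(1).** Consider an edge of the dual curve graph. The curve being replaced lies in a four-holed sphere or a one-holed torus bounded by unchanged curves.

In the first case both pants decompositions define the same handlebody. In the second case, the boundary of the one-holed torus cuts off a solid torus from each handlebody, and the remaining parts agree. The handlebodies then differ by Dehn surgery on one knot. The surgery is integral if the edge lies in the pants graph. (This is the mechanism of Johnson's 3-dimensional theorem [J, §7].)

A path of length $n$ therefore gives a surgery on at most $n$ knots. A pair of $(g,k)$-trisections is level, so Lemma 3.1 gives both inequalities. In particular $s$ and $s^P$ are finite on $\mathcal M_\chi$, since $D^P(T,T')$ is finite.

Conversely, let $n=s(M,M')$. Lemma 3.2 gives a level $n$-standard pair; for $n=0$, pair a trisection with itself. Since the pair is level and $\chi(M)=\chi(M')$, we have $k_2=k_2'$. The formula $\chi=2+g-k_1-k_2-k_3$ then gives $k_3=k_3'$. Stabilize both sides in the same way to get $(h,l)$-trisections $U,U'$ with $h\ge3$.

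Extend the curves $\gamma_1,\dots,\gamma_h,\partial P_1,\dots,\partial P_n$ to a pants decomposition. It contains a cut system for $C$, so it defines $C$. Replacing $\gamma_i$ by $\gamma_i'$ for $i=1,\dots,n$ gives a path of length at most $n$ to a decomposition defining $C'$.

Thus $D(U,U')\le n$, and the same holds for all further stabilizations of $U,U'$. By (GK), all sufficiently high stabilizations of $T,T'$ are among these. This proves equality. For an integral switch the path lies in the pants graph, which handles $D^P$. ∎

**Proof of Theorem A(2).** The functions $s$ and $s^P$ are symmetric, and they vanish exactly on the diagonal.

Suppose there are level switches of sizes $n,m\ge1$ from $M$ to $M'$ and from $M'$ to $M''$. Lemma 3.2 gives a level $n$-standard pair and a level $m$-standard pair. Each contains a trisection of $M'$. By (GK) we can stabilize the two pairs until these trisections of $M'$ agree.

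We now have three trisections with a common first sector, and with third handlebodies $C,C',C''$. Composing surgeries, $C''$ comes from $C$ by surgery on $n+m$ knots. Both sides of (1) are additive, so the pair for $M$ and $M''$ is level. Lemma 3.1 gives a level switch of size $n+m$, which is integral if the given switches are. This is the triangle inequality.

It remains to prove finiteness when the Euler characteristics differ. Proposition 4.1 below, whose proof is independent of Theorem A, shows that $s^P(M,M\#\mathbb{CP}^2)=1$. So we can equalize the Euler characteristics at finite cost. ∎

The concern in [I] was that two pants decompositions defining the middle handlebody $C'$ may be far apart. The proof shows why this does not matter in the limit: passing between them adds no component to the surgery link.

## 4. Distance one

Theorem B follows from the next proposition. Islambouli already used the results of [MSZ] to study distance one. Here we apply (DS) to both halves of a block.

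**Proposition 4.1.** *If $M\not\cong M'$ differ by a switch of size one, level or not, then they differ by one of (i)–(v). If the switch is integral, they differ by one of (i)–(iv). Conversely, each move is realized by a level switch of size one, which is integral for (i)–(iv).*

*Proof.* In a block of size one, $X$ and $Y$ are connected. Let $\mu,\mu'$ be the meridians of $J,J'$. If $\mu'=\pm\mu$, then (LP) shows that the blocks are diffeomorphic rel boundary, so $M\cong M'$. We may therefore assume that the surgery is nontrivial.

*Reduction to small blocks.* Suppose $b_1(\partial X')\ge b_1(\partial X)$. Otherwise exchange $M$ and $M'$ for this step. By (DS), $J$ is an unknotted solid torus inside a 3-ball in $\partial X$.

Pushing this 3-ball into $X$ splits $X=Q\,\natural\,U$, where $Q$ is a 4-ball, $J\subset\partial Q$ and $U\cong X$. The surgery turns $\partial Q$ into $S^3$ or $S^1\times S^2$. Fill it with $Q'=B^4$ or $S^1\times B^3$ respectively. By (LP), $X'\cong Q'\natural\, U$ rel boundary. So we may transfer $U$ to $V$ in both manifolds, after which $E_X$ is a solid torus. Do the same for $Y$.

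Let $\lambda_X,\lambda_Y$ be the meridians of the solid tori $E_X,E_Y$. Then $|\mu\cdot\lambda_X|\le1$. If this number is $1$, then $X=B^4$. If it is $0$, then $X\cong J\times I$ is just a collar on $J$. The same holds for $Y$. Hence the block $R$ is:

* $S^1\times B^3$, if $\mu\cdot\lambda_X$ and $\mu\cdot\lambda_Y$ both vanish;
* $B^4$, if exactly one of them vanishes;
* a disk bundle over $S^2$, if neither vanishes.

In the last case the Euler number is
$$e=\varepsilon\,(\mu\cdot\lambda_X)(\mu\cdot\lambda_Y)(\lambda_X\cdot\lambda_Y),$$
where the sign $\varepsilon$ depends only on orientation conventions. The same description holds for $R'$, with $\mu'$ in place of $\mu$.

*The cases.* If $R$ and $R'$ are both 1-handlebodies, then $M\cong M'$ by (LP). If exactly one is, then the other is a disk bundle bounded by $S^3$ or $S^1\times S^2$. This is move (i) or (ii).

Suppose both are disk bundles. Orient the curves so that $\mu\cdot\lambda_X=\mu\cdot\lambda_Y=\mu'\cdot\lambda_X=1$. Then $\mu'=\mu+m\lambda_X$ with $|m|=|\mu\cdot\mu'|\ne0$. Put $d=\lambda_X\cdot\lambda_Y$. We have
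$$\pm1=\mu'\cdot\lambda_Y=1+md.$$
If $d=0$, the switch reglues $S^2\times D^2$. By Gluck's theorem [G], the result is $M$ or a Gluck twist of $M$. Otherwise $md=-2$ and $e'=-e$. The case $|d|=2$, $|m|=1$ is (iv). The case $|d|=1$, $|m|=2$ is (v), and this switch is not integral.

*The converse.* Any slopes with $|\mu\cdot\lambda_X|\le1$ and $|\mu\cdot\lambda_Y|\le1$ define a block as above. In a basis $a,b$ of the first homology of the torus, take the following.

| Move | $\lambda_X$ | $\lambda_Y$ | $\mu$ | $\mu'$ | Change in $(\chi(X),\chi(Y))$ |
|---|---|---|---|---|---|
| (i) | $a$ | $b$ | $b$ | $a\pm b$ | $(0,1)$ |
| inverse of (ii) | $a$ | $a$ | $b$ | $a$ | $(-1,-1)$ |
| (iii) | $a$ | $a$ | $b$ | $a+b$ | $(0,0)$ |
| (iv) | $a+b$ | $a-b$ | $a$ | $b$ | $(0,0)$ |
| (v) | $a$ | $b$ | $a+b$ | $a-b$ | $(0,0)$ |

In row (iii), $X$ and $Y$ are the parts of $S^2\times D^2$ over the two hemispheres. The Gluck map rotates about the poles, so it preserves $E_X$ and $E_Y$ and sends $b$ to $a+b$.

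Every row is level, after exchanging $X$ and $Y$ in row (i) when $\chi(M)$ is odd. The first four rows are integral. ∎

In [I, §5], two manifolds are *adjacent* if they have a pair of trisections, with arbitrary $k_2,k_3$, whose handlebodies $C$ and $C'$ are defined by adjacent vertices of the pants graph.

**Corollary 4.2.** *A manifold $M\not\cong S^4$ is adjacent to $S^4$ if and only if it is one of the following:*

* *$\mathbb{CP}^2$, $\overline{\mathbb{CP}}{}^2$, $S^2\times S^2$ or $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$;*
* *the result of surgery on a 2-knot in $S^4$;*
* *the Gluck twist of a 2-knot in $S^4$.*

*Proof.* By Lemmas 3.1 and 3.2 and the proof of Theorem A(1), adjacency is equivalent to the existence of an integral switch of size one. Every sphere in $S^4$ has square $0$, and every circle in $S^4$ is unknotted. Apply Proposition 4.1. ∎

The list is infinite, because surgery on a spun knot has the classical knot group as its fundamental group. So the finite candidate list considered in [I] is not complete.

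## 5. Proof of Theorem C

The inequality $\kappa\le D$ follows from Theorem A and (2), and $D\le D^P$ is clear.

Let $n=\kappa(M,M')$, with $M=V\cup A$ and $M'=V\cup A'$. If $n=0$, then $M\cong M'$ by (LP). Otherwise add cancelling 1- and 2-handles so that $A$ and $A'$ have exactly $n$ 2-handles $h_i$ and $h_i'$.

Let $N,N'\subset\partial V$ be the unions of the belt regions $h_i\cap\partial A$ and $h_i'\cap\partial A'$. Each is a union of $n$ solid tori. After isotoping the handle decomposition of $A'$, we may assume that $N\cap N'=\emptyset$. Using thin collars of $\partial V$ in $A$ and $A'$, put
$$Y=h_1\sqcup\dots\sqcup h_n\sqcup(N'\times I)\subset A,\qquad Y'=h'_1\sqcup\dots\sqcup h'_n\sqcup(N\times I)\subset A'.$$
Let $X$ and $X'$ be the closures of their complements in $A$ and $A'$. These are diffeomorphic to the unions of the 0- and 1-handles.

Each component of $Y$ meets $X$ in one solid torus, and likewise for $Y'$. Also $E_Y=N\cup N'=E_{Y'}$. So we have a switch of size $2n$.

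On the boundary of the belt region of $h_i$, the meridian of $J$ is that of the attaching region, and the meridian of $J'$ is that of the belt region. These meet once. The same holds for $h'_i$ with the roles reversed, so the switch is integral. It is level because $\chi(Y)=n=\chi(Y')$ and $\chi(M)=\chi(M')$. Hence $D^P\le2n$.

For optimality, take $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$. Move (v) gives $\kappa=D=1$. Moves (i) and (ii) change $\chi$, move (iii) preserves $\sigma$, and $\mathbb{CP}^2$ has no class of square $\pm2$. So $D^P=2$ by Theorem B. ∎

## 6. Proof of Theorem D

### Part 1

Let $n=D(M,M')$ and take an $n$-standard pair. In the symplectic space $H_1(\Sigma;F)$, let $\Lambda_\alpha,\Lambda_\beta$ be the Lagrangians determined by $H_{13},H_{12}$. Put $K=\Lambda_\alpha\cap\Lambda_\beta$, so that $K^\perp=\Lambda_\alpha+\Lambda_\beta$. The Lagrangians
$$\Lambda_i=\operatorname{span}(\gamma_1',\dots,\gamma_i',\gamma_{i+1},\dots,\gamma_g),\qquad0\le i\le n,$$
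run from that of $C$ to that of $C'$. Consecutive ones meet in codimension at most one.

For any Lagrangian $\Lambda$, define
$$t(\Lambda)=\dim(\Lambda\cap K),\qquad r(\Lambda)=g-k_1-\dim(\Lambda\cap\Lambda_\alpha)-\dim(\Lambda\cap\Lambda_\beta)+2t(\Lambda).$$
Since $H_1(M;F)=H_1(\Sigma;F)/(K^\perp+\Lambda_0)$, we have $t(\Lambda_0)=b_1(M;F)$. The formula for $\chi(M)$ then gives $r(\Lambda_0)=b_2(M;F)$.

For $F=\mathbb R$, define a quadratic form on $K^\perp$ by $q(a+b)=a\cdot b$, where $a\in\Lambda_\alpha$ and $b\in\Lambda_\beta$. It is well defined and invariant under translation by $K$. Let $\nu^\pm(\Lambda)$ be the positive and negative indices of $q$ on $\Lambda\cap K^\perp$.

By [FKSZ, Theorem 3.6], the restriction of $q$ to $\Lambda_0\cap K^\perp$ is the intersection form of $M$ plus a null form, for the appropriate orientation of $\Sigma$. So $\nu^\pm(\Lambda_0)=b^\pm(M)$. The same statements hold for $\Lambda_n$ and $M'$.

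Let $\Lambda,\Lambda'$ be consecutive. For any subspace $Z$, both $\Lambda\cap Z$ and $\Lambda'\cap Z$ contain $\Lambda\cap\Lambda'\cap Z$ with codimension at most one. So $t$, $\nu^+$ and $\nu^-$ each change by at most one. If $t$ does not change, then $r$ changes by at most two.

Suppose $t$ changes, say $t(\Lambda')=t(\Lambda)+1$. Choose $v\in(\Lambda'\cap K)\setminus\Lambda$. Then $\Lambda'=(\Lambda\cap v^\perp)\oplus Fv$. It follows that
$$\Lambda'\cap Z=(\Lambda\cap Z)\oplus Fv\qquad\text{whenever }v\in Z\subset v^\perp.$$
Taking $Z=\Lambda_\alpha$, $\Lambda_\beta$ and $K^\perp$ shows that $r$ and $\nu^\pm$ do not change.

At each step, therefore, $|\Delta t|+\frac12|\Delta r|\le1$ and $|\Delta t|+|\Delta\nu^\pm|\le1$. Summing over the $n$ steps gives both bounds. When $\Delta\chi=0$ we have $\Delta b_2=2\Delta b_1$, which gives the stated special cases. ∎

### Part 2

The lower bound is Part 1. Move (i) changes $(p,q)$ by $\pm(1,0)$ or $\pm(0,1)$. Move (ii) on a trivial circle, suitably framed, changes it by $\pm(1,1)$. Move (v) changes it by $\pm(1,-1)$. The triangle inequality gives the formula for $D$.

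For $D^P$, perform the steps $\pm(1,-1)$ first, while $p+q\ge3$. It then suffices to prove
$$D^P(S_{p,q},S_{p+1,q-1})\le1\qquad(p+q\ge3,\ q\ge1).$$

The Hopf links with framings $(2,0)$ and $(2,1)$, each with a 4-handle, describe $S^2\times S^2$ and $S_{2,0}$. They differ by an integral level switch of size one, in which $X$ is the second 2-handle and $Y$ is the 4-handle. Taking mirror images, the same holds for $S^2\times S^2$ and $S_{0,2}$. These switches persist under connected sum performed in $V$.

Recall that $S_{a,b}\#(S^2\times S^2)\cong S_{a+1,b+1}$ when $a+b\ge1$. If $q\ge2$, replace a summand $S_{0,2}$ by $S^2\times S^2$. If $q=1$, replace a summand $S^2\times S^2$ by $S_{2,0}$. ∎

### Part 3

The idea is to perform only half of a switch.

**Lemma 6.1.** *Let $M,M'$ be simply connected with $D(M,M')=n\ge1$. There are closed simply connected manifolds $N_1,N_2$ with decompositions $N_i\cong M\#Z_i\cong M'\#Z_i'$ such that*
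$$b^+(N_1)+b^+(N_2)=b^+(M)+b^+(M')+n.$$

*Proof.* Take a level switch of size $n$. On each torus the two meridians are distinct slopes, since otherwise Lemmas 3.2 and 3.1 would give a smaller level switch.

Glue $X$ to $V$ along $E_X$, and $Y'$ to $V$ along $E_Y$. The result has boundary $J\cup J'$, a union of $n$ lens spaces, where we count $S^3$ as a lens space. Every oriented lens space bounds a simply connected negative definite plumbing, which is $B^4$ for $S^3$. Cap off the boundary with such plumbings, and call their union $P$.

Doing the same with $X'$ and $Y$, we obtain closed manifolds
$$N_1=(V\cup X)\cup P\cup Y',\qquad N_2=(V\cup X')\cup P^*\cup Y.$$

The manifold $V\cup X=\overline{M\setminus Y}$ is simply connected, since $Y$ is a neighborhood of a graph. Each component of $P$ is simply connected and is attached to it along one solid torus. Then $Y'$ is attached as 3- and 4-handles. So $N_1$ is simply connected, and similarly so is $N_2$.

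A graph in a simply connected 4-manifold can be isotoped into a ball. So $\overline{M\setminus Y}\subset N_1$ contains a punctured copy of $M$, and $M$ is a connected summand of $N_1$. The other three decompositions follow in the same way from
$$V\cup Y'\cong\overline{M'\setminus X'},\qquad V\cup X'\cong\overline{M'\setminus Y'},\qquad V\cup Y\cong\overline{M\setminus X}.$$

The three displayed pieces of $N_i$ meet pairwise along $E_Y$, $J$ and $J'$. Let $W_i$ be a regular neighborhood of $E_Y\cup J\cup J'$ in $N_i$. Its complement is a disjoint union of copies of the three pieces. Also $\chi(W_i)=0$, since $E_Y$, $J$ and $J'$ are bounded by tori.

The identity of $E_Y\cup J\cup J'$ extends to a diffeomorphism $W_1\to W_2$. In $N_1$, the boundary part $E_Y\cup J$ of $W_1$ lies on the $V$ side of $E_Y$. In $N_2$ it lies on the other side. So the diffeomorphism reverses orientation, and $\sigma(W_1)+\sigma(W_2)=0$.

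Put $f=\chi+\sigma$. By Novikov additivity, $f$ is additive under gluing along closed 3-manifolds. Each plumbing has $f=1$. Therefore
$$\begin{aligned}f(N_1)+f(N_2)&=f(V\cup X)+f(Y)+f(V\cup X')+f(Y')+2n\\&=f(M)+f(M')+2n.\end{aligned}$$
A closed simply connected 4-manifold has $f=2+2b^+$, and the lemma follows. ∎

Assume the hypotheses of Part 3. Then $M\not\cong M'$, by comparing $b^+$ or by (SW). Take $N_1,N_2$ as in the lemma.

Suppose $b^+(N_i)=b^+(M')$. Then $b^+(Z'_i)=0$, so $N_i$ has a nonzero Seiberg–Witten invariant. But $N_i\cong M\#Z_i$ is also a sum of two manifolds with $b^+>0$. If $b^+(M)<b^+(M')$, these are $M$ and $Z_i$. Otherwise they are $\mathbb{CP}^2$ and its complementary summand. This contradicts (SW).

Hence $b^+(N_i)\ge b^+(M')+1$ for both $i$, and the lemma gives $D\ge\Delta b^++2$.

Now suppose $\chi(M)=\chi(M')$, so that $\Delta b^+=\frac12|\Delta\sigma|$. If both manifolds are almost completely decomposable, then $M\#\mathbb{CP}^2$ and $M'\#\mathbb{CP}^2$ have the form $S_{p,q}$ with the same $p+q\ge3$. By Part 2 their pants distance is $\Delta b^+$. Move (i) and the triangle inequality give $D^P(M,M')\le\Delta b^++2$. ∎

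## 7. Proof of Theorem E

Write the finite metric space as $(\Omega,2\rho)$, with $\rho$ integer valued. Fix an integer $m\ge\max(2,\operatorname{diam}\rho)$ and distinct primes $p_z$ for $z\in\Omega$. Fix a closed spin 4-manifold $M_0$ with $\pi_1=\mathbb Z^m$. One can take the boundary of a regular neighborhood of a presentation complex in $\mathbb R^5$.

*Manifolds from lattices.* Given $v_1,\dots,v_l\in\mathbb Z^m$, attach 5-dimensional 2-handles to $M_0\times I$ along disjoint circles representing the $v_i$. Use the unique framings over which the spin structure extends. Let $M(v_1,\dots,v_l)$ be the upper boundary. It is well defined, because homotopic links of circles in a 4-manifold are isotopic.

Reordering the $v_i$ or changing their signs does not affect the cobordism. Neither does replacing $v_i$ by $v_i\pm v_j$ with $j\ne i$, which is a handle slide. The spin structure still extends after a slide, so the new framings are again the prescribed ones.

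These operations connect any two bases of a lattice. So a finite index subgroup $\Gamma\subset\mathbb Z^m$ determines a manifold $M(\Gamma)$, using any basis. It has $H_1=\mathbb Z^m/\Gamma$ and Euler characteristic $\chi(M_0)+2m$.

For $x\in\Omega$, put
$$\Gamma_x=\{u\in\mathbb Z^m:\ p_z\mid u_j\text{ for all }z\in\Omega\text{ and all }j\le\rho(x,z)\}.$$
Then $\mathbb Z^m/\Gamma_x\cong\bigoplus_z(\mathbb Z/p_z)^{\rho(x,z)}$. Let $M_x=M(\Gamma_x)\#Z$, where $Z$ is one fixed sum of copies of $\mathbb{CP}^2$ and $S^1\times S^3$, chosen so that $M_x\in\mathcal M_\chi$.

Fix $x,y\in\Omega$ and put $r=\rho(x,y)$.

*Lower bound.* Over the field with $p_x$ elements, the first Betti numbers of $M_x$ and $M_y$ differ by $r$. Theorem D(1) gives $D(M_x,M_y)\ge2r$.

*Upper bound.* For each $z$, the conditions modulo $p_z$ that define $\Gamma_x$ and $\Gamma_y$ differ in $|\rho(x,z)-\rho(y,z)|\le r$ coordinates. Choose a permutation $\pi_z$ of $\{1,\dots,m\}$ such that these coordinates lie in $\pi_z(\{1,\dots,r\})$.

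The reduction map $SL_m(\mathbb Z)\to\prod_zSL_m(\mathbb Z/p_z)$ is onto. So $\mathbb Z^m$ has a basis $f_1,\dots,f_m$ with $f_j\equiv\pm e_{\pi_z(j)}\pmod{p_z}$ for all $j$ and $z$, where the $e_i$ are the standard basis vectors. Then $\Gamma_x$ has the basis $c_j(x)f_j$, where
$$c_j(x)=\prod_{z:\ \pi_z(j)\le\rho(x,z)}p_z,$$
and likewise for $\Gamma_y$. By the choice of $\pi_z$, we have $c_j(x)=c_j(y)$ for $j>r$.

So both $M_x$ and $M_y$ are obtained by $r$ circle surgeries from
$$M\big(c_{r+1}(x)f_{r+1},\dots,c_m(x)f_m\big)\#Z.$$
Theorem B and the triangle inequality on $\mathcal M$ give $D^P(M_x,M_y)\le2r$. Hence $D(M_x,M_y)=D^P(M_x,M_y)=2\rho(x,y)$. ∎
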